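\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Minimal mass blowup for the half-wave equation]{A Short Proof of Minimal Mass Blowup for\\ the $L^2$-critical Half-Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger, Lenzmann and Rapha\"el proved that the equation
$$i\pa_t u=Du-|u|^2u$$
on the line has finite-time blowup solutions with the mass of the ground state and with any prescribed energy $E_0>0$ and momentum $P_0\in\R$. We give a short proof of this theorem, including all of its asymptotics.

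The conservation laws yield an approximate solution whose error vanishes to infinite order at the blowup time. The symmetries show that the linearized flow around it grows at most polynomially. A contraction argument then gives the solution. No virial or Morawetz estimate is needed, nor any Cauchy theory in the energy space.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{Setting of the problem}

This paper is about the focusing cubic half-wave equation
\begin{equation}\label{eq:hw}
i\pa_tu=Du-|u|^2u,\qquad u:I\times\R\to\C,
\end{equation}
where $D$ is the Fourier multiplier with symbol $|\xi|$. Its mass, momentum and energy are
$$
M(u)=\int|u|^2,\qquad P(u)=\int -i\pa_xu\,\overline u,\qquad E(u)=\frac12\int|D^{\frac12}u|^2-\frac14\int|u|^4 .
$$
Phase rotations, translations and the scaling $u\mapsto\theta^{1/2}u(\theta t,\theta x)$ map solutions to solutions. The scaling preserves $M$, so the problem is $L^2$-critical.

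The threshold for blowup is set by the ground state $Q$, which solves
\begin{equation}\label{eq:Q}
DQ+Q-Q^3=0 .
\end{equation}
The following facts are the only result on the half-wave equation that we quote.

\begin{thm}[Frank--Lenzmann \cite{FL}]\label{thm:FL}
The ground state $Q$ is an even, positive solution of \eqref{eq:Q} in $H^2(\R)$ with $Q(x)\lesssim(1+x^2)^{-1}$. It minimizes $\|D^{1/2}u\|_{L^2}^2\|u\|_{L^2}^2/\|u\|_{L^4}^4$ over $H^{1/2}(\R)\setminus\{0\}$. The kernel of $L_+=D+1-3Q^2$ in $L^2(\R)$ is spanned by $Q'$.
\end{thm}

By the minimizing property, the energy controls the $H^{1/2}$-norm of any solution with $M(u)<M(Q)$. A blowup solution with $M(u)=M(Q)$ is therefore said to have \emph{minimal mass}.

\subsection{The NLS problem and earlier work}

For the $L^2$-critical NLS, the pseudo-conformal symmetry turns the ground state into an explicit minimal mass blowup solution, and Merle \cite{Me} proved that it is unique up to symmetries. Rapha\"el and Szeftel \cite{RS} developed a construction that does not need this symmetry. It rests on an energy functional with a Morawetz correction.

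Krieger, Lenzmann and Rapha\"el \cite{KLR} carried that method over to \eqref{eq:hw}. Their proof has five parts:
\begin{itemize}
\item a profile of fourth order, whose solvability conditions are checked by explicit identities;
\item a nonlinear modulation analysis with five parameters;
\item a localized energy/virial estimate, which requires a resolvent representation of $D$ and a coercivity theory for localized nonlocal forms;
\item a separate bound in $H^{1/2+}$;
\item a compactness argument, combined with the Cauchy theory.
\end{itemize}
The construction was later extended to higher dimensions by Georgiev and Li \cite{GL}, to several bubbles by Cao, Su and Zhang \cite{CSZ}, and to solutions of Bourgain--Wang type by Kim, Kwon and Park \cite{KKP1}. To our knowledge, all existing proofs of the theorem below follow this scheme. Blowup at negative energy, which is a different regime, is treated in \cite{Pa,KKP2}.

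\subsection{Statement of the main result}

We prove the main theorem of \cite{KLR} (Theorem 1.2 there) in the following slightly stronger form.

\begin{thm}[Minimal mass blowup]\label{thm:main}
Let $E_0>0$ and $P_0\in\R$. There are $t^*<0$ and a solution $u\in C^0([t^*,0);H^{3/2}(\R))$ of \eqref{eq:hw} such that
$$\|u\|_{L^2}=\|Q\|_{L^2},\qquad E(u)=E_0,\qquad P(u)=P_0,$$
and, as $t\to0^-$,
$$
\Big\|u(t,x)-\frac{e^{i\gamma(t)}}{\la^{1/2}(t)}\,Q\Big(\frac{x-\alpha(t)}{\la(t)}\Big)\Big\|_{L^2}=\Or(t).
$$
For some constant $\la^*>0$, the parameters obey
\begin{equation}\label{eq:laws}
\la(t)=\la^*t^2+\Or(t^4),\qquad\alpha(t)=\Or(t^3),\qquad\gamma(t)=\frac1{\la^*|t|}+\Or(t).
\end{equation}
The solution blows up at $t=0$, with
$$\|D^{\frac12}u(t)\|_{L^2}=\frac{\|D^{1/2}Q\|_{L^2}}{\sqrt{\la^*}\,|t|}+\Or(1).$$
\end{thm}

{\it Comments on the result.}

\smallskip
{\it 1. What is simpler}: The profile comes from a single induction in which solvability is automatic. The only dynamical estimate is linear, and its constant does not matter. The last four items of the list above are replaced by this estimate and Banach's fixed point theorem.

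\smallskip
{\it 2. Origin of the ideas}: Beating the polynomial growth of a linearized flow with a very flat source term is a known strategy. See Bourgain and Wang \cite{BW} and Banica, Carles and Duyckaerts \cite{BCD} for NLS, and \cite{KST,OP} for energy-critical problems. The coercivity of the linearized energy modulo symmetries goes back to Weinstein \cite{We}.

The slowly modulated ansatz, its first corrector and the leading law $\beta\approx-b^2/2$ below are those of \cite{KLR}. Profiles of arbitrary order with adjustable modulation laws appear in \cite{MRS,LMR}. For \eqref{eq:hw}, the closest precedent is \cite{KKP2}, where an even, almost self-similar profile is expanded to all orders and Borel-summed in spaces built on the scaling generator. The contribution here lies in the induction of Section~\ref{sec:profile} and in the linear bound of Section~\ref{sec:linear}, which together make this strategy available at minimal mass.

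\smallskip
{\it 3. The momentum}: We impose the constraint $P=(P_0/E_0)E$ on the profile. The velocity then becomes a function of the single parameter $b$, and the case $P_0\neq0$ needs no separate treatment.

\smallskip
{\it 4. Scope}: We do not address the uniqueness of minimal mass solutions. The traveling waves constructed in \cite{KLR} are a separate result and play no role here.

\medskip
{\bf Notation and Definitions.} We treat $L^2(\R;\C)$ as a \emph{real} Hilbert space with $(g,h)=\operatorname{Re}\int g\overline h$. Orthogonality, spans and gradients refer to this structure. Put
$$f(u)=|u|^2u,\qquad df(u)h=2|u|^2h+u^2\overline h,\qquad\Lambda=\tfrac12+x\pa_x .$$
The operator $df(u)$ is symmetric and $\Lambda$ is skew-symmetric. We have $\nabla M(u)=2u$, $\nabla P(u)=-2iu'$ and $\nabla E(u)=Du-f(u)$, so \eqref{eq:hw} reads $\pa_tu+i\nabla E(u)=0$. The Hessian of $E+\frac12M$ at its critical point $Q$ is
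$$L=D+1-df(Q).$$
It acts as $L_+$ on real parts and as $L_-=D+1-Q^2$ on imaginary parts.

We set $\|g\|_{H^{1/2}}^2=((D+1)g,g)$ and $H^\infty=\bigcap_mH^m$. Profiles will lie in the Fr\'echet space
$$\X=\{g:\ \Lambda^kg\in H^\infty\text{ for all }k\geq0\},$$
with seminorms $\|\Lambda^kg\|_{H^m}$. Products, conjugation, $\Lambda$, $\pa_x$ and $D$ are continuous on $\X$. This follows from the Leibniz rule for $x\pa_x$ and from $\Lambda\pa_x=\pa_x(\Lambda-1)$, $\Lambda D=D(\Lambda-1)$.

A bound in $\X$ means a bound in each seminorm, and $\Or(t^\infty)$ means $\Or(t^k)$ for every $k$. The pair $(E_0,P_0)$ is fixed, and constants may depend on it.

\section{Sketch of the Proof of Theorem \ref{thm:main}}

We look for $u=w+z$, where $w$ is a bubble of width $\la\sim t^2$. The equation linearized at $w$ has a potential of size $t^{-2}$, so a direct use of Gronwall's lemma loses a factor $e^{C/|t|}$. The linearized energy $\I$, taken modulo the three symmetries, does better:
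$$\Big|\frac{d\I}{dt}\Big|\leq\frac{C_0}{|t|}\,\I .$$
This loses only a power of $|t|$, but the power is unknown. For a profile of fixed order such a loss cannot be afforded, which is why \cite{KLR} adds a virial term to obtain a sign.

We instead construct $w$ with error $\Or(t^\infty)$, so that any power is harmless. At each order of the expansion there are two solvability conditions. They hold automatically if $M$ and $P-(P_0/E_0)E$ have been given the right values at the lower orders.

Section \ref{sec:profile} constructs $w$, Section \ref{sec:linear} bounds the linearized flow, and Section \ref{sec:exist} solves for $z$. The facts we need about $L$ are proved in Appendix \ref{sec:L}.

\section{Approximate Blowup Profile}\label{sec:profile}

Let $F\in\{M,E,P\}$, and put $d_M=0$, $d_E=d_P=1$. The behavior of $F$ under phase rotation, translation and scaling gives
\begin{equation}\label{eq:inv}
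(\nabla F(g),ig)=(\nabla F(g),g')=0,\qquad(\nabla F(g),\Lambda g)=d_FF(g)
\end{equation}
for $g\in\X$. The first two identities hold for all $g\in H^1$. Applied to $E$, they give
\begin{equation}\label{eq:comm}
(\nabla F(g),i\nabla E(g))=0\qquad\text{for }g\in H^1 .
\end{equation}
The three symmetries also provide the mutually orthogonal directions
$$K_1=iQ,\qquad K_2=Q',\qquad K_3=\Lambda Q .$$

\begin{lemma}[The linearized operator]\label{lem:L}
The following statements hold.
\begin{enumerate}
\item[(i)] $Q\in\X$, $E(Q)=0$ and $LK_3=-Q$.
\item[(ii)] $L_-\geq0$ and $\ker L=\operatorname{span}\{K_1,K_2\}$.
\item[(iii)] $L$ is a bijection of $\X\cap(\ker L)^\perp$ onto itself. We write $L^{-1}$ for its inverse.
\item[(iv)] There is $c_0>0$ such that every $g\in H^{1/2}$ with $g\perp K_1,K_2,K_3$ satisfies
$$(Lg,g)\geq c_0\|g\|_{H^{1/2}}^2-c_0^{-1}(g,Q)^2 .$$
\end{enumerate}
\end{lemma}

Since $i\Lambda Q\perp\ker L$, we can define a real, even function $S\in\X$ and a constant $e_1$ by
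$$iS=L^{-1}(i\Lambda Q),\qquad e_1=\tfrac12(L_-S,S)=\tfrac12(\Lambda Q,S)>0 .$$
Set $G=P-\kappa E$ with $\kappa=P_0/E_0$. Given a family of profiles $W(b)\in\X$ and real functions $\beta(b)$, $v(b)$, define the error
\begin{equation}\label{eq:Psi}
\Psi=i\big(\beta\,\pa_bW+b\Lambda W-vW'+iW\big)-\nabla E(W).
\end{equation}
Pair $\Psi$ with $i\nabla F(W)$ and use \eqref{eq:inv} and \eqref{eq:comm}. This gives the identity on which the construction rests:
\begin{equation}\label{eq:key}
(\beta\,\pa_b+d_F\,b)\,F(W)=(i\nabla F(W),\Psi).
\end{equation}
By linearity it also holds for $F=G$, with $d_G=1$.

\begin{prop}[Profile to all orders]\label{prop:profile}
There are smooth maps $W:\R\to\X$ and $\beta,v:\R\to\R$ such that $\Psi$, $M(W)-M(Q)$ and $G(W)$ vanish to infinite order at $b=0$, and
$$W=Q+\Or(b),\quad\beta=-\tfrac12b^2+\Or(b^4),\quad v=\Or(b^2),\quad E(W)=e_1b^2+\Or(b^3).$$
\end{prop}

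\begin{proof}
\step{Step 1: Formal solution.}
We claim that there are unique formal series
\begin{equation}\label{eq:series}
W=Q+ibS+\sum_{k\geq2}b^kR_k,\qquad\beta=\sum_{k\geq2}\beta_kb^k,\qquad v=\sum_{k\geq2}v_kb^k,
\end{equation}
with $R_k\in\X\cap(\ker L)^\perp$ and $\beta_k,v_k\in\R$, for which $\Psi=0$, $M(W)=M(Q)$ and $G(W)=0$. We argue by induction on $k\geq2$. The hypothesis is that the series truncated at degree $k-1$ satisfy
\begin{equation}\label{eq:ind}
\Psi=\Or(b^k),\qquad M(W)-M(Q)=\Or(b^k),\qquad G(W)=\Or(b^k).
\end{equation}
For $k=2$ we have $W=Q+ibS$ and $\beta=v=0$. Then \eqref{eq:ind} holds because $L(iS)=i\Lambda Q$, $G(Q)=0$, and $iS$ is orthogonal to both
$$\nabla M(Q)=2Q\qquad\text{and}\qquad\nabla G(Q)=-2iQ'+\kappa Q .$$

Assume \eqref{eq:ind} and write $\Psi=b^kr+\Or(b^{k+1})$ with $r\in\X$. Since $\beta=\Or(b^2)$, the left side of \eqref{eq:key} is $\Or(b^{k+1})$ for $F=M$ and for $F=G$. Hence $r$ is orthogonal to $2iQ$ and to $2Q'+\kappa iQ$. In other words, $r\perp\ker L$.

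Now add the terms $b^kR_k$, $\beta_kb^k$ and $v_kb^k$. This changes $\Psi$ by
$$-b^k\,(LR_k+\beta_kS+v_k\,iQ')+\Or(b^{k+1}).$$
By parity, $S$ and $iQ'$ are orthogonal to $\ker L$. So $\Psi$ becomes $\Or(b^{k+1})$ exactly when
$$R_k=L^{-1}r-\beta_kL^{-1}S-v_kL^{-1}(iQ').$$
The $b^k$-coefficients of $M(W)$ and $G(W)$ change by $2(Q,R_k)$ and $(-2iQ'+\kappa Q,R_k)$. Making them vanish amounts to prescribing the two numbers $(Q,R_k)$ and $(iQ',R_k)$.

This is a linear system for $(\beta_k,v_k)$. It is diagonal, because $L^{-1}S$ is real and $L^{-1}(iQ')$ is imaginary. Its diagonal entries are nonzero, because Lemma \ref{lem:L} gives
$$(Q,L^{-1}S)=-(\Lambda Q,S)=-2e_1,\qquad(iQ',L^{-1}(iQ'))>0 .$$
Thus exactly one choice of $(R_k,\beta_k,v_k)$ gives \eqref{eq:ind} at order $k+1$, and the claim follows.

\step{Step 2: The leading terms.}
Since $M(W)=M(Q)$ and $E(Q)=0$, expanding $E+\frac12M$ at its critical point $Q$ gives
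$$E(W)=\tfrac12b^2(L(iS),iS)+\Or(b^3)=e_1b^2+\Or(b^3).$$
The $b^3$-coefficient of \eqref{eq:key} with $F=E$ now reads $2e_1\beta_2+e_1=0$. So $\beta_2=-\frac12$.

Next let $g^\sharp(x)=\overline{g(-x)}$. This isometry preserves $\ker L$, $M$, $E$ and $P$. It commutes with $D$, $\Lambda$, $f$ and $i\pa_x$, and it anticommutes with $i$. The triple $(W(-b)^\sharp,\beta(-b),v(-b))$ is therefore again of the form \eqref{eq:series}. It satisfies the same constraints, and its error is $\Psi(-b)^\sharp=0$. By uniqueness $\beta$ is even, so $\beta_3=0$.

\step{Step 3: Summation.}
By Borel's lemma, the series \eqref{eq:series} are the Taylor series of smooth functions. For $W$, multiply $b^kR_k$ by $\chi(b/\delta_k)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Choose $\delta_k$ so small that this term and its first $k-1$ derivatives in $b$ are at most $2^{-k}$ in the first $k$ seminorms of $\X$. Treat $\beta$ and $v$ in the same way. Then $\Psi$, $M(W)-M(Q)$ and $G(W)$ are smooth in $b$, and their Taylor series at $0$ vanish.
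\end{proof}

We now turn the profile into a function of $(t,x)$ by solving
\begin{equation}\label{eq:ode}
\la b_t=\beta(b),\qquad\la_t=-b,\qquad\alpha_t=v(b),\qquad\la\gamma_t=1 .
\end{equation}
Near $b=0$, the function $-b/\beta-2/b$ is smooth and $\Or(b)$. We may therefore set
$$\la=\frac{e_1}{E_0}\,b^2\exp\int_0^b\Big(-\frac{s}{\beta(s)}-\frac2s\Big)ds,\qquad t=\int_0^b\frac{\la(s)}{\beta(s)}\,ds=-\frac{2e_1}{E_0}\,b+\Or(b^3).$$
The map $b\mapsto t$ is a diffeomorphism near $0$, and the first two equations of \eqref{eq:ode} hold. With $\la^*=E_0/(4e_1)$ we get
\begin{equation}\label{eq:b}
b=-2\la^*t+\Or(t^3),\qquad\la=\la^*t^2+\Or(t^4).
\end{equation}
In particular $1/\la-1/(\la^*t^2)$ is bounded. So the functions
$$\alpha=\int_0^tv\,d\tau,\qquad\gamma=-\frac1{\la^*t}+\int_0^t\Big(\frac1{\la}-\frac1{\la^*\tau^2}\Big)d\tau$$
solve the last two equations of \eqref{eq:ode}, and \eqref{eq:laws} holds for $t<0$.

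For small $t<0$, define the unitary operator $T=T(t)$ and the approximate solution $w$ by
$$Tg(x)=\frac{e^{i\gamma}}{\la^{1/2}}\,g\Big(\frac{x-\alpha}{\la}\Big),\qquad w(t)=T(t)\,W(b(t)).$$
For a smooth $\X$-valued function $g(t)$, the chain rule and \eqref{eq:ode} give
\begin{equation}\label{eq:T}
\begin{gathered}
\la\,\pa_t(Tg)=T(\la\,\pa_tg+b\Lambda g-vg'+ig),\\
\la\,\pa_xTg=Tg',\qquad\la DTg=TDg,\qquad\Lambda Tg=T\big(\Lambda g+\tfrac\alpha\la g'\big).
\end{gathered}
\end{equation}

\begin{lemma}[Approximate solution]\label{lem:w}
Let $\psi=\pa_tw+i\nabla E(w)$. Then $\psi$, $\Lambda\psi$ and $\pa_t\psi$ are $\Or(t^\infty)$ in every $H^m$. Moreover $\|w\|_{H^s}\lesssim|t|^{-2s}$ for each $s\geq0$, and
$$M(w)\to M(Q),\qquad E(w)\to E_0,\qquad P(w)\to P_0\qquad\text{as }t\to0^- .$$
\end{lemma}

\begin{proof}
By \eqref{eq:Psi} and \eqref{eq:T}, we have $\psi=-i\la^{-1}T\Psi$. Both $\Psi$ and $\pa_b\Psi$ are $\Or(t^\infty)$ in $\X$, and each operation in \eqref{eq:T} costs only a power of $|t|$. This proves the first assertion. The others follow by scaling from Proposition \ref{prop:profile}, since $M(w)=M(W)$, $E(w)=E(W)/\la$ and $P(w)=\kappa E(w)+G(W)/\la$.
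\end{proof}

\section{Backwards Propagation for the Linearized Flow}\label{sec:linear}

The linearization of \eqref{eq:hw} at $w$ is $\Lin z=0$, where
$$\Lin=\pa_t+iH,\qquad H=D-df(w(t)).$$
For $t<0$, the operator $df(w(t))$ is bounded on $H^{1/2}$ and on $H^{3/2}$, and it is continuous in $t$. Picard iteration thus defines a propagator $U(t,\tau)$ on both spaces, and Duhamel's formula holds. Solutions with data in $H^{3/2}$ belong to $C^0H^{3/2}\cap C^1H^{1/2}$.

\begin{prop}[Polynomial bound]\label{prop:U}
There are $t_0<0$ and $p\geq1$ such that
$$\|U(t,\tau)\|_{H^{3/2}\to H^{3/2}}\lesssim|\tau|^{-p}\qquad\text{for }t_0\leq t\leq\tau<0 .$$
\end{prop}

The proof uses two lemmas. The first concerns the approximate solutions of $\Lin z=0$ generated by the symmetries,
$$Z_1=iw,\qquad Z_2=\pa_xw,\qquad Z_3=\Lambda w+t\,\pa_tw .$$
Their span has the better normalized basis
\begin{equation}\label{eq:Y}
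Y_1=Z_1,\qquad Y_2=\la Z_2,\qquad Y_3=\frac t\la Z_1-Z_3 .
\end{equation}

\begin{lemma}[Symmetry directions]\label{lem:Z}
For $j=1,2,3$ we have
$$\|\Lin Z_j\|_{H^{1/2}}+|(w,Z_j)|=\Or(t^\infty),\qquad T^{-1}Y_j=K_j+\Or(t)\ \text{ in }\X .$$
\end{lemma}

\begin{proof}
Apply the three symmetries to $w$ in the definition of $\psi$, and differentiate with respect to the group parameter. This gives
$$\Lin Z_1=i\psi,\qquad\Lin Z_2=\pa_x\psi,\qquad\Lin Z_3=(\Lambda+1+t\,\pa_t)\psi .$$
Also $(w,Z_1)=(w,Z_2)=0$, and $(w,Z_3)=t(w,\psi)$ by \eqref{eq:comm}. The first claim now follows from Lemma \ref{lem:w}.

By \eqref{eq:T} we have $T^{-1}Y_1=iW$, $T^{-1}Y_2=W'$ and
$$T^{-1}Y_3=-\Big(1+\frac{tb}\la\Big)\Lambda W+\frac{tv-\alpha}\la\,W'-\frac{t\beta}\la\,\pa_bW .$$
Here $tb/\la=-2+\Or(t^2)$ by \eqref{eq:b}, while $tv$, $\alpha$ and $t\beta$ are $\Or(t^3)$. This proves the second claim.
\end{proof}

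The second lemma concerns the quadratic form of
\begin{equation}\label{eq:A}
A=\la H+1=T\big(D+1-df(W)\big)T^{-1}.
\end{equation}
Note that $T^{-1}AT-L=df(Q)-df(W)$ has norm $\Or(t)$ on $L^2$.

\begin{lemma}[Linearized energy]\label{lem:energy}
Let $\eta\in C^0H^{3/2}\cap C^1H^{1/2}$ and $\eps=T^{-1}\eta$. Then
$$\frac d{dt}(A\eta,\eta)=2(A\eta,\Lin\eta)+\Or\big(|t|^{-1}\|\eps\|_{H^{1/2}}^2\big).$$
\end{lemma}

\begin{proof}
We remove the fast phase. Put $\zeta=e^{-i\gamma}\eta$ and
$$B=e^{-i\gamma}Ae^{i\gamma}=\la D+1-df(\Omega),\qquad\Omega(t,x)=W(b)(y),\quad y=\frac{x-\alpha}\la .$$
Since $\gamma_t=1/\la$, we have $\pa_t\zeta=e^{-i\gamma}\Lin\eta-i\la^{-1}B\zeta$. As $(B\zeta,iB\zeta)=0$, it follows that
$$\frac d{dt}(A\eta,\eta)=\frac d{dt}(B\zeta,\zeta)=2(A\eta,\Lin\eta)+((\pa_tB)\zeta,\zeta).$$
Now $|\la_t|\lesssim\la/|t|$ and $\|\Omega\|_{L^\infty}\lesssim1$. Moreover
$$\pa_t\Omega=\la^{-1}\big(\beta\,\pa_bW+b\,yW'-vW'\big)(y)=\Or(|t|^{-1})\quad\text{in }L^\infty .$$
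So the last term is bounded by a constant times
$$|t|^{-1}\big(\la\|D^{\frac12}\zeta\|_{L^2}^2+\|\zeta\|_{L^2}^2\big)=|t|^{-1}\|\eps\|_{H^{1/2}}^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U}]
Let $z\in C^0H^{3/2}\cap C^1H^{1/2}$ solve $\Lin z=0$ on $[t_0,0)$. We take $|t_0|<1$ small. Neither $t_0$ nor the constants below depend on $z$.

\step{Step 1: Decomposition.}
By Lemma \ref{lem:Z}, the matrix
\begin{equation}\label{eq:gram}
(Y_j,TK_l)=(K_j,K_l)+\Or(t)
\end{equation}
has a uniformly bounded inverse. Hence there is a unique $C^1$ function $a(t)\in\R^3$ such that
$$z=\sum_ja_jZ_j+\eta,\qquad(\eta,TK_l)=0\quad\text{for }l=1,2,3 .$$
Let $\eps=T^{-1}\eta$, and let $\mu=(w,z)$ be the linearized mass. We measure $z$ by the quantity $\nu\geq0$ defined by
$$\nu^2=\|\eps\|_{H^{1/2}}^2+t^{-2}\mu^2+t^4|a|^2 .$$
This is equivalent to the $H^{1/2}$-norm up to powers of $|t|$:
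\begin{equation}\label{eq:equiv}
|t|^5\|z\|_{H^{1/2}}\lesssim\nu\lesssim|t|^{-1}\|z\|_{H^{1/2}} .
\end{equation}
The first inequality follows from $\|Z_j\|_{H^{1/2}}\lesssim|t|^{-3}$ and $\|\eta\|_{H^{1/2}}\lesssim|t|^{-1}\nu$. For the second, \eqref{eq:gram} shows that the coordinates of $z-\eta$ in the basis $(Y_j)$ are $\Or(\|z\|_{L^2})$. So $\|\eps\|_{H^{1/2}}\lesssim\|z\|_{H^{1/2}}$, and $|a|\lesssim|t|^{-1}\|z\|_{L^2}$ by \eqref{eq:Y}. Finally $|\mu|\lesssim\|z\|_{L^2}$.

\step{Step 2: Coercivity.}
We have $(\eps,W)=(\eta,w)=\mu-\sum_ja_j(w,Z_j)$ and $W=Q+\Or(t)$. By Lemma \ref{lem:Z},
\begin{equation}\label{eq:epsQ}
|(\eps,Q)|\lesssim|t|\,\nu .
\end{equation}
By \eqref{eq:A}, $(A\eta,\eta)=(L\eps,\eps)+\Or(|t|\nu^2)$. Since $\eps\perp K_1,K_2,K_3$, Lemma \ref{lem:L}(iv) and \eqref{eq:epsQ} show that, for $|t_0|$ small,
\begin{equation}\label{eq:I}
\I:=(A\eta,\eta)+t^{-2}\mu^2+t^4|a|^2\quad\text{satisfies}\quad\nu^2\lesssim\I\lesssim\nu^2 .
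\end{equation}

\step{Step 3: The equations for $\mu$ and $a$.}
Since $H$ is symmetric and $H(iw)=i\nabla E(w)$, we have
\begin{equation}\label{eq:mu}
\mu_t=(\pa_tw,z)+(H(iw),z)=(\psi,z)=\Or(t^\infty)\,\nu .
\end{equation}
Define $c(t)\in\R^3$ by $\sum_j(\pa_ta_j)Z_j=\sum_jc_jY_j$. By \eqref{eq:Y}, $|a_t|\lesssim|t|^{-1}|c|$. By Lemma \ref{lem:Z},
\begin{equation}\label{eq:eta}
\Lin\eta=-\sum_jc_jY_j+\Or(t^\infty)\,\nu\qquad\text{in }H^{1/2}.
\end{equation}
Differentiating the orthogonality conditions and using \eqref{eq:T} and \eqref{eq:A}, we find
$$(\Lin\eta,TK_l)=-\big(\eta,\ \pa_t(TK_l)+H(iTK_l)\big)=\Or(\la^{-1}\nu).$$
In view of \eqref{eq:gram} and \eqref{eq:eta}, this gives
\begin{equation}\label{eq:c}
|c|\lesssim t^{-2}\nu,\qquad|a_t|\lesssim|t|^{-3}\nu .
\end{equation}

\step{Step 4: The bound in $H^{1/2}$.}
Each $LK_j$ equals $0$ or $-Q$. So \eqref{eq:A}, Lemma \ref{lem:Z} and \eqref{eq:epsQ} yield
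$$(A\eta,Y_j)=(\eps,LK_j)+\Or(|t|\nu)=\Or(|t|\nu).$$
Together with \eqref{eq:eta}, \eqref{eq:c} and Lemma \ref{lem:energy}, this gives
$$\Big|\frac d{dt}(A\eta,\eta)\Big|\lesssim|c|\,|t|\,\nu+\frac{\nu^2}{|t|}\lesssim\frac{\nu^2}{|t|}.$$
By \eqref{eq:mu} and \eqref{eq:c}, the derivatives of $t^{-2}\mu^2$ and $t^4|a|^2$ obey the same bound. By \eqref{eq:I}, we conclude that $|\I_t|\leq C_0|t|^{-1}\I$ for some constant $C_0$. Hence
$$\I(t)\leq(t/\tau)^{C_0}\,\I(\tau)\qquad\text{for }t_0\leq t\leq\tau<0 .$$
By \eqref{eq:equiv} and the density of $H^{3/2}$ in $H^{1/2}$,
\begin{equation}\label{eq:half}
\|U(t,\tau)\|_{H^{1/2}\to H^{1/2}}\lesssim|\tau|^{-q},\qquad q=6+\tfrac12C_0 .
\end{equation}

\step{Step 5: The bound in $H^{3/2}$.}
The derivative $\pa_xz$ solves the same equation with a source of lower order:
$$\Lin(\pa_xz)=h,\qquad h=2i\,\pa_x(|w|^2)\,z+i\,\pa_x(w^2)\,\overline z .$$
Multiplication by an $H^1$ function is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. So, for $t\leq s\leq\tau$,
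$$\|h(s)\|_{H^{1/2}}\lesssim\|w(s)\|_{H^2}^2\,\|z(s)\|_{H^{1/2}}\lesssim|\tau|^{-8-q}\|z(\tau)\|_{H^{1/2}} .$$
Duhamel's formula and \eqref{eq:half} now give the proposition with $p=2q+8$.
\end{proof}

\section{Existence of Minimal Mass Blowup Solutions}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\step{Step 1: Contraction.}
The function $u=w+z$ solves \eqref{eq:hw} if and only if
\begin{equation}\label{eq:z}
\Lin z=iN(z)-\psi,\qquad N(z)=2w|z|^2+\overline wz^2+|z|^2z .
\end{equation}
Let $n=p+3$ and $t^*\in[t_0,0)$. Consider the complete metric space
$$\mathcal B=\Big\{z\in C^0([t^*,0);H^{3/2}):\ \|z\|_*:=\sup_{t^*\leq t<0}|t|^{-n}\|z(t)\|_{H^{3/2}}\leq1\Big\}$$
and the map
$$\Phi z(t)=\int_t^0U(t,\tau)\big(\psi-iN(z)\big)(\tau)\,d\tau .$$
The space $H^{3/2}$ is an algebra, and $\|w\|_{H^{3/2}}\lesssim|t|^{-3}$. So for $z,\tilde z\in\mathcal B$,
$$\|N(z)(\tau)-N(\tilde z)(\tau)\|_{H^{3/2}}\lesssim|\tau|^{2n-3}\|z-\tilde z\|_* .$$
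Note that $2n-3-p=n$. By Proposition \ref{prop:U} and Lemma \ref{lem:w}, the integral converges in $H^{3/2}$ and defines a continuous function of $t$, with
$$\|\Phi0\|_*\lesssim|t^*|,\qquad\|\Phi z-\Phi\tilde z\|_*\lesssim|t^*|\,\|z-\tilde z\|_* .$$
The constants do not depend on $t^*$. For $|t^*|$ small, $\Phi$ is thus a contraction of $\mathcal B$, and its fixed point $z$ solves \eqref{eq:z}. We obtain a solution $u=w+z\in C^0H^{3/2}\cap C^1H^{1/2}$ of \eqref{eq:hw} on $[t^*,0)$ with
\begin{equation}\label{eq:close}
\|u(t)-w(t)\|_{H^{3/2}}\leq|t|^n,\qquad n\geq4 .
\end{equation}

\step{Step 2: Mass, energy and momentum.}
Let $F\in\{M,E,P\}$. At this regularity we may differentiate $F(u)$, and \eqref{eq:comm} gives
$$\frac d{dt}F(u)=-(\nabla F(u),i\nabla E(u))=0 .$$
On the other hand, by \eqref{eq:close},
$$|F(u)-F(w)|\lesssim(1+\|w\|_{H^{1/2}})^3\,\|z\|_{H^{1/2}}\lesssim|t|^{n-3}\to0 .$$
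Lemma \ref{lem:w} now yields $M(u)=M(Q)$, $E(u)=E_0$ and $P(u)=P_0$.

\step{Step 3: Asymptotics.}
The laws \eqref{eq:laws} were obtained in Section \ref{sec:profile}. From $W=Q+\Or(t)$ and \eqref{eq:close} we get $\|u-TQ\|_{L^2}=\Or(t)$ and
$$\|D^{\frac12}u(t)\|_{L^2}=\la^{-\frac12}\big(\|D^{\frac12}Q\|_{L^2}+\Or(t)\big)=\frac{\|D^{1/2}Q\|_{L^2}}{\sqrt{\la^*}\,|t|}+\Or(1).$$
This proves Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
If $\|z(t)\|_{H^{3/2}}\lesssim|t|^k$ for some $k\geq n$, then $z=\Phi z$ gives the same bound with $k+1$ in place of $k$. Hence $u-w=\Or(t^\infty)$ in $H^{3/2}$, and the series \eqref{eq:series} describes the solution to all orders.
\end{remark}

\appendix

\section{Regularity and Coercivity for the Operator $L$}\label{sec:L}

We deduce Lemma \ref{lem:L} from Theorem \ref{thm:FL}. The arguments for (ii) and (iv) are classical; compare \cite{We}.

\step{Proof of (i).}
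Iterating $Q=(D+1)^{-1}Q^3$ gives $Q\in H^\infty$. Next, $xQ\in L^2$ and
$$(D+1)(xQ)=Q^2\,(xQ)+[D,x]Q,$$
where $[D,x]$ is the multiplier with symbol $-i\operatorname{sgn}\xi$. Iterating again gives $xQ\in H^\infty$.

Let $\delta=x\pa_x$ and $\X_k=\{g:\ \delta^jg\in H^\infty\text{ for }0\leq j\leq k\}$, so that $\X=\bigcap_k\X_k$. The operator $(D+1)^{-1}$ preserves $\X_k$, because $\delta$ acts as $-1-\xi\pa_\xi$ on the Fourier side and each $(\xi\pa_\xi)^j(1+|\xi|)^{-1}$ is bounded. We also have the gain
\begin{equation}\label{eq:gain}
g\in\X_k\quad\Longrightarrow\quad Q^2\,\delta^{k+1}g=Q\,(xQ)\,\pa_x\delta^kg\in H^\infty .
\end{equation}

Suppose that $Q\in\X_k$. By the Leibniz rule, $\delta^{k+1}(Q^3)$ equals $3Q^2\delta^{k+1}Q$ plus products of functions $\delta^jQ$ with $j\leq k$. By \eqref{eq:gain} we get $Q^3\in\X_{k+1}$, and hence $Q\in\X_{k+1}$. Thus $Q\in\X$.

Applying $\Lambda+1$ to \eqref{eq:Q} gives $L\Lambda Q=-Q$. By \eqref{eq:inv},
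$$E(Q)=(\nabla E(Q),\Lambda Q)=-(Q,\Lambda Q)=0 .$$

\step{Proof of (ii).}
Since $E(Q)=0$, the minimizing property in Theorem \ref{thm:FL} shows that $E\geq0$ on the sphere $\{M=M(Q)\}$. So $Q$ minimizes $E+\frac12M$ on this sphere, and the second variation gives
\begin{equation}\label{eq:pos}
(Lg,g)\geq0\qquad\text{for all }g\in H^{1/2}\text{ with }g\perp Q .
\end{equation}
Taking $g$ imaginary, we obtain $L_-\geq0$.

Let $g$ be real with $L_-g=0$. Recall that $\|D^{1/2}g\|_{L^2}^2$ is a positive multiple of $\iint|g(x)-g(y)|^2|x-y|^{-2}\,dx\,dy$. If $g$ changed sign, we would get $(L_-|g|,|g|)<(L_-g,g)=0$, which is impossible. So no nonzero element of $\ker L_-$ is orthogonal to $Q$. As $L_-Q=0$, this means $\ker L_-=\operatorname{span}\{Q\}$. Theorem \ref{thm:FL} supplies $\ker L_+$.

\step{Proof of (iii).}
The operator $L$ is self-adjoint with domain $H^1$, and it is a relatively compact perturbation of $D+1$. Hence its range is $(\ker L)^\perp$. It remains to show that $g\in H^1$ and $Lg=h\in\X$ imply $g\in\X$. Write
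$$g=(D+1)^{-1}\big(2Q^2g+Q^2\overline g+h\big).$$
Iteration gives $g\in\X_0$. If $g\in\X_k$, then $Q^2g\in\X_{k+1}$ by the Leibniz rule and \eqref{eq:gain}. Therefore $g\in\X_{k+1}$.

\step{Proof of (iv).}
Since $Q\perp K_1,K_2,K_3$, we may split off the component of $g$ along $Q$ and use Young's inequality. It then suffices to prove $(Lg,g)\gtrsim\|g\|_{H^{1/2}}^2$ for $g\perp Q,K_1,K_2,K_3$.

If this fails, then by \eqref{eq:pos} there are such functions $g_k$ with $\|g_k\|_{H^{1/2}}=1$ and $(Lg_k,g_k)\to0$. Let $g$ be a weak limit of a subsequence in $H^{1/2}$. The form $(df(Q)\,\cdot,\cdot)$ is weakly continuous, so $(df(Q)g,g)=1$. Thus $g\neq0$ and $(Lg,g)\leq0$.

By \eqref{eq:pos}, $g$ minimizes the form of $L$ on $Q^\perp$, so $Lg=\theta Q$ for some $\theta\in\R$. Then $g+\theta K_3\in\ker L$, and hence $g\in\operatorname{span}\{K_1,K_2,K_3\}$. Since $g$ is orthogonal to this span, $g=0$, a contradiction. \qed

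\begin{thebibliography}{99}

\bibitem{BCD} V. Banica, R. Carles and T. Duyckaerts, \emph{Minimal blow-up solutions to the mass-critical inhomogeneous NLS equation}, Comm. Partial Differential Equations \textbf{36} (2011), 487--531.

\bibitem{BW} J. Bourgain and W. Wang, \emph{Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{25} (1997), 197--215.

\bibitem{CSZ} D. Cao, Y. Su and D. Zhang, \emph{Construction of multi-bubble blow-up solutions to the $L^2$-critical half-wave equation}, arXiv:2207.13437.

\bibitem{FL} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. \textbf{210} (2013), 261--318. See Proposition 1.1 and Theorem 2.1 of arXiv:1009.4042.

\bibitem{GL} V. Georgiev and Y. Li, \emph{Nondispersive solutions to the mass critical half-wave equation in two dimensions}, arXiv:2007.15370; \emph{Blowup dynamics for mass critical half-wave equation in 3D}, arXiv:2009.14789.

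\bibitem{KKP1} T. Kim, S. Kwon and J. Park, \emph{Blow-up construction and instability for mass-critical half-wave equation with slightly superthreshold mass}, arXiv:2508.07787.

\bibitem{KKP2} T. Kim, S. Kwon and J. Park, \emph{A log-log upper bound on blow-up rates for the mass-critical half-wave equation}, arXiv:2607.28192.

\bibitem{KLR} J. Krieger, E. Lenzmann and P. Rapha\"el, \emph{Nondispersive solutions to the $L^2$-critical half-wave equation}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 61--129; arXiv:1203.2476.

\bibitem{KST} J. Krieger, W. Schlag and D. Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. \textbf{171} (2008), 543--615.

\bibitem{LMR} S. Le Coz, Y. Martel and P. Rapha\"el, \emph{Minimal mass blow up solutions for a double power nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. \textbf{32} (2016), 795--833.

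\bibitem{Me} F. Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. \textbf{69} (1993), 427--454.

\bibitem{MRS} F. Merle, P. Rapha\"el and J. Szeftel, \emph{On collapsing ring blow-up solutions to the mass supercritical nonlinear Schr\"odinger equation}, Duke Math. J. \textbf{163} (2014), 369--431.

\bibitem{OP} C. Ortoleva and G. Perelman, \emph{Non-dispersive vanishing and blow up at infinity for the energy critical nonlinear Schr\"odinger equation in $\R^3$}, arXiv:1212.6719.

\bibitem{Pa} J. Park, \emph{Finite-time blow-up for the mass-critical half-wave equation with negative energy}, arXiv:2607.28194.

\bibitem{RS} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. \textbf{24} (2011), 471--546.

\bibitem{We} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

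\end{thebibliography}

\end{document}
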